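\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\bfk}{\mathbf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\e}{\mathrm e}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
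\newcommand{\fs}{\mathfrak s}
\newcommand{\fx}{\mathfrak x}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks

\begin{document}

\title[Quantization of affinized Novikov bialgebras]{Quantization of infinite-dimensional Lie bialgebras from the affinization of Novikov bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Bai and Guo attached completed Lie bialgebras to every finite-dimensional Novikov bialgebra. The Etingof--Kazhdan theorem does not apply to them, since already the composite of the cobracket and the bracket may diverge. We prove that, over an algebraically closed field of characteristic zero, all of them can be quantized. For the affinization by Laurent polynomials the quantization is local, so every Novikov bialgebra gives an $\hbar$-adic vertex bialgebra. The proof has two independent parts. First, the double of every Novikov bialgebra has a Lagrangian ideal. In particular, modulo an ideal of square zero, every Novikov bialgebra comes from a skewsymmetric solution of the Novikov Yang--Baxter equation. Second, every $\ZZ$-graded Manin triple with a Lagrangian ideal can be quantized, without the use of a Drinfeld associator. The second part also applies to the affinizations built from perm, pre-Lie, Leibniz and Zinbiel bialgebras.
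\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper quantizes the infinite-dimensional Lie bialgebras that Hong, Bai and Guo~\cite{HBG} obtained from Novikov bialgebras, by combining a structure theorem for Novikov bialgebras with a quantization theorem for graded Manin triples.

Throughout, $\bfk$ is a field of characteristic zero, and {\bf graded} means $\ZZ$-graded with finite-dimensional components.

\subsection{Lie bialgebras by affinization}

\subsubsection{Novikov bialgebras}
A {\bf Novikov algebra} has a product $\circ$ for which $(a\circ b)\circ c-a\circ(b\circ c)$ is symmetric in $a,b$ and $(a\circ b)\circ c$ is symmetric in $b,c$. Put $a\star b=a\circ b+b\circ a$. The algebra is {\bf quadratic} if it carries a nondegenerate symmetric form with
\begin{equation}\label{eq:inv}
\cB(a\circ b,c)=-\cB(b,a\star c).
\end{equation}
By \cite[Corollary~3.13]{HBG}, a finite-dimensional {\bf Novikov bialgebra} $(A,\circ,\Delta_A)$ amounts to a Novikov product on the {\bf double} $D=A\oplus A^*$ which is quadratic for the natural pairing and has $A$ and $A^*$ as subalgebras. The coproduct $\Delta_A(a)=\sum a_{(1)}\ot a_{(2)}$ is dual to the product of $A^*$.

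A {\bf quadratic graded right Novikov algebra} $(B,\diamond)$ is the opposite of a graded quadratic Novikov algebra whose form $(\cdot,\cdot)$ is homogeneous. The adjoint of $\diamond$ is a coproduct $b\mapsto\sum b_{(1)}\ot b_{(2)}$, in which the sum may be infinite. The basic example is
\begin{equation}\label{eq:laurent}
B=\bfk[t,t^{-1}],\qquad t^i\diamond t^j=it^{i+j-1},\qquad (t^i,t^j)=\delta_{i+j+1,0},\qquad \deg t^i=i-1.
\end{equation}

\begin{thm}[Hong--Bai--Guo {\cite[Theorem~2.23]{HBG}}]\label{thm:HBG}
For $A$ and $B$ as above, $A\ot B$ is a completed Lie bialgebra with
\begin{align*}
[a\ot b,a'\ot b']&=a\circ a'\ot b\diamond b'-a'\circ a\ot b'\diamond b,\\
\delta(a\ot b)&=\sum\big((a_{(1)}\ot b_{(1)})\ot(a_{(2)}\ot b_{(2)})-(a_{(2)}\ot b_{(2)})\ot(a_{(1)}\ot b_{(1)})\big).
\end{align*}
\end{thm}

For the algebra \eqref{eq:laurent} the bracket is that of Balinsky and Novikov~\cite{BN}. It includes the Witt algebra and the centerless Heisenberg--Virasoro and Schr\"odinger--Virasoro algebras. Analogues of Theorem~\ref{thm:HBG} have since been found for perm and pre-Lie bialgebras~\cite{LZB} and for Leibniz and Zinbiel bialgebras~\cite{HL}.

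\subsubsection{The quantization problem}
Lie bialgebras are meant to be classical limits of quantum groups, and one would like to know whether those of Theorem~\ref{thm:HBG} are. Etingof and Kazhdan~\cite{EK} quantized every Lie bialgebra whose cobracket takes values in the ordinary tensor square. Their universal formulas feed several outputs of cobrackets into brackets, and here such composites are undefined. For instance, \cite[Example~4.12]{HBG} has a basis $e_i,f^i$ $(i\in\ZZ)$ with
\[
[e_i,f^j]=(j-i+1)f^{j-i+1},\qquad \delta(e_k)=k\sum_{i\in\ZZ}(e_{k+i-1}\ot f^i-f^i\ot e_{k+i-1}).
\]
Applying the bracket to $\delta(e_1)$ gives $\sum_{i\in\ZZ}2f^1$, in which the same term is repeated infinitely often. Passing to the dual does not help, because the dual is a Lie bialgebra of the same kind.

Cobrackets given by two-sided infinite sums have been quantized in particular cases, notably for currents of semisimple Lie algebras~\cite{Dr2,ER}. Their local counterparts are Lie conformal bialgebras~\cite{Lib}. Linshaw and Malikov~\cite{LM} constructed an example of a quantization by a vertex bialgebra in the sense of~\cite{Li}, and Fang and Ikeda~\cite{FI} formulated the notion of such a quantization for Lie conformal bialgebras. We know of no earlier result that covers the family in Theorem~\ref{thm:HBG}.

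\subsection{Quantization of affinized Novikov bialgebras}
By a quantization we mean a flat deformation of the completed enveloping algebra as a topological bialgebra (Definition~\ref{def:quant}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $\bfk$ be algebraically closed and let $A$ be a finite-dimensional Novikov bialgebra.
\begin{enumerate}
\item For every quadratic graded right Novikov algebra $B$, the completed Lie bialgebra $A\ot B$ has a quantization.
\item For $B=\bfk[t,t^{-1}]$, the quantization can be chosen so that the fields $\sum_n(at^n)z^{-n-1}$, $a\in A$, generate an $\hbar$-adic vertex bialgebra. It is a flat deformation of the vacuum vertex algebra of $A[t,t^{-1}]$.
\end{enumerate}
\end{thm}

\subsubsection{Lagrangian ideals}
We first prove that the double $D$ always has an ideal $I$ with $I^\perp=I$ (Theorem~\ref{thm:ideal}). The doubles of Lie bialgebras do not have this property in general. Neither do even-dimensional quadratic Novikov algebras, and the proof uses both subalgebras $A$ and $A^*$. As a consequence, the skewsymmetric solutions of the Novikov Yang--Baxter equation (NYBE), which serve in~\cite{HBG} as a source of examples, account for all Novikov bialgebras modulo an ideal of square zero (Corollary~\ref{cor:nybe}).

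Lagrangian ideals of algebras with invariant forms were studied by Bordemann~\cite{Bo}. Dong and Hong~\cite{DH} described quadratic Novikov algebras with an isotropic ideal as double extensions.

\subsubsection{Quantization of graded Manin triples}
We then quantize every graded Manin triple that has a Lagrangian ideal (Theorem~\ref{thm:quant}). The steps are as follows.
\[
\begin{matrix}\text{Novikov}\\ \text{bialgebra}\end{matrix}
\ \to\ \begin{matrix}\text{Lagrangian}\\ \text{ideal}\end{matrix}
\ \to\ \begin{matrix}\text{group, $3$-cocycle,}\\ \text{two subgroups}\end{matrix}
\ \to\ \begin{matrix}\text{quasi-bialgebra $Q$,}\\ \text{Weyl algebra $W$}\end{matrix}
\ \to\ \text{bialgebra}
\]
The structure maps of $Q$ and its coaction on $W$ are triangular: the operator in each tensor factor depends only on commuting coordinates of the earlier factors. This is why no divergent sum arises. The rigidity of the Weyl algebra then yields a twist that makes $Q$ coassociative.

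Several ingredients have finite models. For a finite group, the data in the middle of the diagram define a group-theoretical fusion category with a fiber functor~\cite{Os,ENO}, and $Q$ is modelled on the corresponding quasi-Hopf algebras~\cite{Sch,Na}. The use of a Weyl algebra goes back to Drinfeld's quantization of constant skewsymmetric $r$-matrices~\cite{Dr1}. Finite-dimensional abelian extensions of Lie bialgebras were related to Hopf algebra extensions by Masuoka~\cite{Ma}. We do not claim that graded Manin triples without a Lagrangian ideal can always be quantized.

\subsection{Outline of the paper}
Section~\ref{sec:ideal} proves the structure theorem and gives a normal form for graded Manin triples with a Lagrangian ideal. Section~\ref{sec:quant} quantizes these triples. Section~\ref{sec:app} deduces Theorem~\ref{thm:main}, treats the other affinizations and the Yang--Baxter equation, and closes with an example.

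\section{Novikov bialgebras and Lagrangian ideals}\label{sec:ideal}

Section~\ref{ss:manin} restates Theorem~\ref{thm:HBG} in terms of Manin triples. Lagrangian ideals are constructed in Section~\ref{ss:exist} and are used in Section~\ref{ss:normal} to describe the cobracket.

\subsection{Graded Manin triples}\label{ss:manin}

\begin{defi}
A {\bf graded Manin triple} $(\fd,\fg,\fh)$ is a graded Lie algebra $\fd$ with a homogeneous nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$, together with graded isotropic subalgebras such that $\fd=\fg\oplus\fh$. The cobracket of $\fg$ is defined by
\[
\langle\delta(a),y\ot y'\rangle=\langle a,[y,y']\rangle\qquad(a\in\fg,\ y,y'\in\fh).
\]
A {\bf Lagrangian ideal} is a graded ideal $I\subset\fd$ with $I^\perp=I$. We use the same term for two-sided ideals of other algebras with a form.
\end{defi}

For homogeneous $a$, the element $\delta(a)$ lies in $\prod_{i+j=n}\fg_i\ot\fg_j$ for some $n$.

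\begin{ex}\label{ex:manin}
Give $D\ot B$ the bracket of Theorem~\ref{thm:HBG} and the product of the two forms. This form is invariant; the verification in \cite[Proposition~3.14]{HBG} does not depend on $\dim B$. So $(D\ot B,A\ot B,A^*\ot B)$ is a graded Manin triple. Its cobracket is that of Theorem~\ref{thm:HBG}, since
\[
\langle a\ot b,[f\ot c,g\ot d]\rangle=\cB(a,f\circ g)(b,c\diamond d)-\cB(a,g\circ f)(b,d\diamond c).
\]
If $I$ is a Lagrangian ideal of $D$, then $I\ot B$ is one of $D\ot B$.
\end{ex}

\subsection{The double of a Novikov bialgebra}\label{ss:exist}
In this subsection $\bfk$ is algebraically closed and $A$ is finite-dimensional. Let $L(a)$ and $R(a)$ be the left and right multiplications in $D$. The Novikov identities give
\begin{gather*}
[R(a),R(b)]=0,\qquad [L(a),R(b)]=R(a\circ b)-R(b)R(a),\\
[L(a),L(b)]=R(b)L(a)-R(a)L(b).
\end{gather*}
By Eq.~\eqref{eq:inv}, the adjoint of $L(a)$ is $-L(a)-R(a)$. Taking adjoints once more shows that $R(a)$ is self-adjoint.

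The next lemma belongs to the known structure theory of Novikov algebras (compare~\cite{Ze}). We include a proof.

\begin{lem}\label{lem:simple}
A subquotient $M$ of $D$ which is irreducible under all $L(a)$ and $R(a)$ is one-dimensional. On it $R(a)$ is a scalar $\lambda(a)$, and $\lambda(a\circ b)=\lambda(a)\lambda(b)$.
\end{lem}

\begin{proof}
The $R(a)$ generate a commutative unital subalgebra $Z$ of $\mathrm{End}(M)$, on which the $L(a)$ act by derivations. In characteristic zero, derivations preserve the nilradical $Z_0$. So $Z_0M$ is a proper invariant subspace, and $Z_0=0$. Then $Z$ is a product of copies of $\bfk$ and has no nonzero derivations. By Schur's lemma $R(a)=\lambda(a)\,\id$, and the second identity above shows that $\lambda$ is multiplicative. The third becomes $[L(a),L(b)]=L(\lambda(b)a-\lambda(a)b)$. Thus all commutators lie in $L(\ker\lambda)$, which is abelian. Lie's theorem gives $\dim M=1$.
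\end{proof}

\begin{thm}\label{thm:ideal}
The double $D$ of a finite-dimensional Novikov bialgebra over an algebraically closed field of characteristic zero has a Lagrangian ideal.
\end{thm}

\begin{proof}
Let $D=\bigoplus_\lambda D_\lambda$ be the decomposition into joint generalized eigenspaces of the commuting operators $R(a)$. It is orthogonal because they are self-adjoint. We first show that every $D_\lambda$ has even dimension.

Form a bipartite graph with one edge for each weight $\lambda$. Its left vertices are the distinct restrictions $\lambda|_A$, its right vertices are the distinct restrictions $\lambda|_{A^*}$, and the edge $\lambda$ joins its two restrictions. Suppose that distinct edges $\lambda_1,\dots,\lambda_{2p}$, $p\geq1$, form a cycle. Then $\sum(-1)^i\lambda_i$ vanishes on $A$ and on $A^*$, hence on $D$. The weights are multiplicative by Lemma~\ref{lem:simple}, and distinct nonzero multiplicative functionals are linearly independent; Dedekind's proof does not use associativity. Since at most one $\lambda_i$ is zero, we have a contradiction. So the graph is a forest.

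For a left vertex $\mu$, let $D^\mu$ be the sum of the $D_\lambda$ with $\lambda|_A=\mu$. As $A$ is stable under $R(A)$, we have $A=\bigoplus_\mu(A\cap D^\mu)$. Each summand is isotropic in the nondegenerate space $D^\mu$, and $\dim D=2\dim A$. Hence $\dim D^\mu=2\dim(A\cap D^\mu)$. The same holds for right vertices, with $A^*$ in place of $A$. So every vertex meets an even number of edges with $\dim D_\lambda$ odd. A nonempty set of edges in a finite forest has a leaf, so there are no such edges.

Now let $I$ be a maximal isotropic ideal. By the formulas for the adjoints, $I^\perp$ is an ideal. The space $M=I^\perp/I$ has a nondegenerate form and no nonzero isotropic invariant subspace. By Lemma~\ref{lem:simple} and induction, it is an orthogonal sum of nonisotropic invariant lines. On such a line of weight $\lambda$, Eq.~\eqref{eq:inv} forces $L(a)=-\lambda(a)/2$. If two of the lines had the same weight, all operators would be scalar on their sum, which would then contain an isotropic invariant line. Thus $\dim M_\lambda\leq1$. But $\dim M_\lambda=\dim D_\lambda-2\dim(I\cap D_\lambda)$ is even. Therefore $M=0$.
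\end{proof}

\begin{rmk}
One Lagrangian subalgebra would not suffice. The span of $y,y^{-1/2},y^{-2}$, with the product $a\circ b=a\,db/dy$ modulo lower powers and the form $\Res_y(ab)$, is a quadratic Novikov algebra with a single weight, which is nonzero. In the sum of two copies with opposite forms, the diagonal is a Lagrangian subalgebra. There is no Lagrangian ideal, since both weight spaces have dimension three.
\end{rmk}

\begin{cor}\label{cor:nybe}
The Novikov bialgebra $A$ has an ideal and coideal $A_0$ with $A_0\circ A_0=0$, such that the coproduct of $A/A_0$ is
\[
a\mapsto\big(L(a)\ot\id+\id\ot(L(a)+R(a))\big)r
\]
for a skewsymmetric solution $r$ of the NYBE in $A/A_0$.
\end{cor}

\begin{proof}
Let $I$ be a Lagrangian ideal and $A_0=A\cap I$. Eq.~\eqref{eq:inv} gives $I\circ I=0$. The annihilator of $A_0$ in $A^*$ is the subalgebra $A^*\cap(A+I)$, so $A_0$ is a coideal. For $f$ in this subalgebra, define $Tf\in A/A_0$ by requiring that $f$ plus a representative of $Tf$ lie in $I$. As $I$ is isotropic, $T$ corresponds to a skewsymmetric tensor $r$. Pairing $(f+Tf)\circ(g+Tg)=0$ with $a\in A$ gives
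\[
\cB(f\circ g,a)=\cB(g,a\star Tf)-\cB(f,a\circ Tg),
\]
which is the stated formula for the coproduct. Moreover $-T$ is a restriction of the projection $D\to D/I$, so $Tf\circ Tg=-T(f\circ g)$. Together with the last display, this is the operator form of the NYBE \cite[Theorem~3.27]{HBG}.
\end{proof}

\subsection{A normal form}\label{ss:normal}
Let $\bfk$ again be any field of characteristic zero, and let $(\fd,\fg,\fh)$ be a graded Manin triple with a Lagrangian ideal $I$. By invariance $I$ is abelian. Put $\fn=\fd/I$. From now on $[\cdot,\cdot]$ is the bracket of $\fn$ and $[\cdot,\cdot]_\fd$ is that of $\fd$. Let $\fk$ and $\fp$ be the images of $\fg$ and $\fh$ in $\fn$, and let $\fs=\fk\cap\fp$. Choose a graded subspace $\fx$ with
\[
\fp=\fx\oplus\fs,\qquad\text{so that}\qquad \fn=\fx\oplus\fk .
\]
Subscripts $\fx$ and $\fk$ denote the projections. The space $\fa=\fg\cap I$ is the annihilator of $\fk$ in $I$, so it is dual to $\fx$. Fix dual homogeneous bases $\{\xi_i\}$ of $\fx$ and $\{\alpha^i\}$ of $\fa$.

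\begin{lem}\label{lem:normal}
One can identify $\fn$ with a graded isotropic complement of $I$ so that the following hold.
\begin{enumerate}
\item $\fg=\fk\oplus\fa$, and $\fh=\{v+\beta\mid v\in\fp,\ \beta\in I,\ \langle\beta,\cdot\rangle|_\fp=\omega(\cdot,v)\}$ for a homogeneous skewsymmetric form $\omega$ on $\fp$ with kernel $\fx$.
\item The form $H(u,v,w)=\langle[u,v]_\fd,w\rangle$ is a $3$-cocycle of $\fn$, with $H|_\fk=0$ and $H|_\fp=d\omega$. Here $d\omega(u,v,w)=-\sum_{\rm cyclic}\omega([u,v],w)$.
\item Let $\{v_i\}$, $\{v^i\}$ be homogeneous bases of $\fs$ with $\omega(v_i,v^j)=\delta_{ij}$, and put $r=\sum v_i\ot v^i$. Then
\[
\delta(a)=\delta_1(a)-\delta_1^{\op}(a)+[a\ot1+1\ot a,r]_\fd\qquad(a\in\fg),
\]
where, for $\alpha\in\fa$ and $u\in\fk$,
\begin{align*}
\delta_1(\alpha)&=\tfrac12\sum\langle\alpha,[\xi_i,\xi_j]\rangle\,\alpha^i\ot\alpha^j,\\
\delta_1(u)&=\tfrac12\sum H(u,\xi_i,\xi_j)\,\alpha^i\ot\alpha^j+\sum\alpha^i\ot[u,\xi_i]_\fk .
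\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Start with any graded isotropic complement. The Lagrangian subspaces $\fg$ and $\fh$ are then described by skewsymmetric forms on $\fk$ and $\fp$, in the way stated for $\fh$. A change of complement adds to both forms the restrictions of one skewsymmetric form on $\fn$. The values of the latter on $\fk\times\fk$ and on $\fx\times\fp$ can be prescribed independently. So we can make the first form zero and arrange $\omega(\fx,\fp)=0$. An element of $\fs$ in the kernel of $\omega$ then lies in $\fg\cap\fh=0$. This proves (a).

The Jacobi identity gives $dH=0$. The form $\langle[\cdot,\cdot]_\fd,\cdot\rangle$ vanishes on $\fg$ and on $\fh$, where it equals $H|_\fk$ and $H|_\fp-d\omega$ respectively. This proves (b).

The space $\fh_0=\fx\oplus(I\cap\fx^\perp)$ is an isotropic complement of $\fg$. By invariance, $\langle a,[y,y']_\fd\rangle=\langle\delta_1(a)-\delta_1^{\op}(a),y\ot y'\rangle$ for $y,y'\in\fh_0$. By (a), $\fh$ is the graph of the map $r^\sharp y=\sum\langle v_i,y\rangle v^i$ on $\fh_0$. Now (c) follows from the skewsymmetry of $r$ and
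\[
\langle a,[y+r^\sharp y,y'+r^\sharp y']_\fd\rangle=\langle a,[y,y']_\fd\rangle+\langle[a,r^\sharp y]_\fd,y'\rangle-\langle[a,r^\sharp y']_\fd,y\rangle.\qedhere
\]
\end{proof}

\section{Quantization of graded Manin triples with a Lagrangian ideal}\label{sec:quant}

Section~\ref{ss:complete} states the quantization theorem, and Section~\ref{ss:groups} integrates the data of Lemma~\ref{lem:normal} to groups. In Section~\ref{ss:bimod} we derive the identities we need in a category of bimodules, where no topology is involved. They are transferred to topological algebras in Section~\ref{ss:QW}. The twist is constructed in Section~\ref{ss:twist}.

\subsection{Complete algebras and quantizations}\label{ss:complete}
For a graded Lie algebra $\fg$, the {\bf completed enveloping algebra} is $\widehat U(\fg)=\varprojlim U(\fg)/U(\fg)\fg_{\geq n}$. Its discrete modules are the smooth $\fg$-modules, that is, those in which each vector is killed by some $\fg_{\geq n}$.

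\begin{defi}
A {\bf complete algebra} is a unital $\bfk[[\hbar]]$-algebra $U=\varprojlim U/\cJ_n$, where $\cJ_1\supset\cJ_2\supset\cdots$ are left ideals, $U/\cJ_n$ is a free $\bfk[\hbar]/(\hbar^n)$-module, and right multiplications are continuous. Homomorphisms are required to be continuous. The tensor product of complete algebras is the complete algebra
\[
U\hot U'=\varprojlim\, U/\cJ_n\ot_{\bfk[[\hbar]]}U'/\cJ_n'.
\]
\end{defi}

See~\cite{Be} for such topologies. Splitting the maps $U/\cJ_n\to U/(\cJ_n+\hbar U)$ compatibly, by induction on $n$, shows that $U\cong(U/\hbar U)[[\hbar]]$ as a topological module. In particular, division by $\hbar$ is well defined and continuous on $\hbar U$. Note that every element of $\prod_{i+j=n}\fg_i\ot\fg_j$ converges in $\widehat U(\fg)\hot\widehat U(\fg)=\widehat U(\fg\oplus\fg)$.

\begin{defi}\label{def:quant}
A {\bf quantization} of $(\fg,\delta)$ is a complete algebra $U_\hbar$ with a coassociative homomorphism $\Delta_\hbar:U_\hbar\to U_\hbar\hot U_\hbar$, a counit homomorphism $\varepsilon:U_\hbar\to\bfk[[\hbar]]$, and an isomorphism of topological bialgebras $U_\hbar/\hbar U_\hbar\cong\widehat U(\fg)$, such that
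\[
\Delta_\hbar(\tilde a)-\Delta_\hbar^{\op}(\tilde a)\equiv\hbar\,\delta(a)\pmod{\hbar^2}
\]
for every $a\in\fg$ and every lift $\tilde a\in U_\hbar$.
\end{defi}

A quantization thus deforms the monoidal category of smooth modules together with its forgetful functor. No antipode is required, because the antipode of $U(\fg)$ does not extend to $\widehat U(\fg)$ in general.

\begin{thm}\label{thm:quant}
Let $(\fd,\fg,\fh)$ be a graded Manin triple over a field of characteristic zero. If $\fd$ has a Lagrangian ideal, then $(\fg,\delta)$ has a quantization.
\end{thm}

The proof takes up the rest of this section. We keep the notation of Section~\ref{ss:normal}.

\subsection{Groups and cochains}\label{ss:groups}
For a graded space $E$ put $\cO(E)=\widehat U(E^*)[[\hbar]]$, where the graded dual $E^*$, with $(E^*)_n=(E_{-n})^*$, is regarded as an abelian Lie algebra. We call these commutative complete algebras {\bf test algebras}. They are closed under $\hot$. For a test algebra $C$ and a homogeneous basis $\{e_i\}$ of $E$, let
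\[
E(C)=\mathrm{Hom}(\cO(E),C)=\Big\{\sum c_ie_i\ \Big|\ c_i\in C,\ c_i\to0\text{ as }\deg e_i\to-\infty\Big\}.
\]
A homogeneous multilinear map of graded spaces extends to these points. Indeed, in each coefficient of the result, all but finitely many terms have a factor $c_i$ with $\deg e_i$ below a given bound, and all terms do when the degree of the coefficient is low enough.

So $\fn(C)$ is a Lie algebra over $C$, and $H$, $\omega$ become $C$-valued cochains. The Campbell--Hausdorff formula defines the group $N=N(C)=\exp(\hbar\fn(C))$. Let $K,P,S$ be the subgroups given by $\fk,\fp,\fs$, and let $X=\exp(\hbar\fx(C))$. Successive approximation gives unique factorizations $N=XK$ and $P=XS$. For $k\in K$ and $x,y\in X$ write
\[
kx=(k\cdot x)\,k^x,\qquad xy=(x*y)\,\theta(x,y),
\]
with $k\cdot x,\ x*y\in X$, $k^x\in K$ and $\theta(x,y)\in S$. If $k\in S$, then $k^x\in S$. For $k=\exp\hbar u$, $x=\exp\hbar\xi$ and $y=\exp\hbar\xi'$ we have, modulo $\hbar^3$,
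\begin{equation}\label{eq:second}
\begin{aligned}
\log(k\cdot x)&\equiv\hbar\xi+\hbar^2[u,\xi]_\fx,&\log k^x&\equiv\hbar u+\hbar^2[u,\xi]_\fk,\\
\log(x*y)&\equiv\hbar(\xi+\xi')+\tfrac{\hbar^2}2[\xi,\xi']_\fx,\quad&\log\theta(x,y)&\equiv\tfrac{\hbar^2}2[\xi,\xi']_\fk.
\end{aligned}
\end{equation}

We use the van Est integration map in the form given in~\cite{Ho}. For a Lie algebra $p$-cochain $\beta$, let $\tilde\beta(g_1,\dots,g_p)$ be the integral of the left-invariant form $\beta$ over the cube
\[
(t_1,\dots,t_p)\mapsto\big(g_1(g_2\cdots(g_p)^{t_p}\cdots)^{t_2}\big)^{t_1},\qquad 0\leq t_i\leq1.
\]
This is a series with rational coefficients in the values of $\beta$ on Lie monomials in the $\log g_i$. Its lowest term is $\frac1{p!}\beta(\log g_1,\dots,\log g_p)$, and it vanishes when some $g_i=1$. By Stokes' formula, $\beta\mapsto\tilde\beta$ commutes with the differentials. Put
\[
\Omega=\hbar^{-1}\tilde H,\qquad \psi=\hbar^{-1}\tilde\omega .
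\]
These are normalized cochains of $N$ and $P$ with values in $\hbar C$. By Lemma~\ref{lem:normal}(b), $\Omega$ is a cocycle, $\Omega|_K=0$, and $\Omega|_P$ is the coboundary of $\psi$.

All these constructions are natural in $C$. Put $\cO=\cO(\fx)=\widehat U(\fa)[[\hbar]]$. The universal point of $X$ is $x=\exp\hbar\xi\in X(\cO)$, where $\xi=\sum\alpha^i\xi_i$. By Yoneda's lemma, elements of $C\hot\cO^{\hot n}$ are the same as functions $z(x_1,\dots,x_n)$ on $X^n$ that are natural in test algebras over $C$.

\subsection{Bimodules and triangular operators}\label{ss:bimod}
Fix $C$, and let $\Lambda$ be the group ring of the additive group $\hbar C$, with basis elements written $\e^z$. Consider the monoidal category of $N$-graded $\Lambda$-modules with associativity constraint $\Omega$. For algebras, modules and tensor products in it, brackets are moved by the rule
\begin{equation}\label{eq:rule}
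a(bc)=\e^{\Omega(|a|,|b|,|c|)}(ab)c,
\end{equation}
where $|a|\in N$ is the degree. The category contains the algebras $\Lambda[K]$ and $\Lambda_\psi[P]$, with products $[k][l]=[kl]$ and $\{g\}\{h\}=\e^{\psi(g,h)}\{gh\}$.

Let $E$ be a $\Lambda[K]$-bimodule and let $M$ be a $(\Lambda[K],\Lambda_\psi[P])$-bimodule. Denote by $\overline E$ the part of $E$ with degrees in $X$, and by $\overline M$ the part of $M$ of degree $1$. Define operators $T(k)$ on $\overline E$ for $k\in K$, and $T'(k)$ on $\overline M$ for $k\in S$, by
\[
[k]m=(T(k)m)[k^x]\quad(|m|=x),\qquad\quad [k]w=(T'(k)w)\{k\}.
\]
A function $z:X\to\hbar C$ gives the operator $\e^{z(x)}$ on $\overline E$, where $x$ stands for the degree. Computing $[k]([l]m)$ and $[k]([l]w)$ in two ways gives
\begin{gather}
T(k)T(l)=T(kl)\,\e^{\sigma(k,l;x)},\qquad \e^{z(x)}T(l)=T(l)\,\e^{z(l\cdot x)},\label{eq:R1}\\
T'(k)T'(l)=T'(kl)\,\e^{-\psi(k,l)},\label{eq:R2}
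\end{gather}
where
\[
\sigma(k,l;x)=\Omega(k,l,x)-\Omega(k,l\cdot x,l^x)+\Omega(kl\cdot x,k^{l\cdot x},l^x).
\]

Now take tensor products over $\Lambda[K]$. For $m_1,m_2$ of degrees $x_1,x_2\in X$ and $w\in\overline M$, define $m_1*m_2$ and $m_1*w$ by
\[
m_1m_2=(m_1*m_2)[\theta(x_1,x_2)],\qquad m_1w=(m_1*w)\{x_1\}.
\]
Since $E=\overline E\ot\Lambda[K]$ as a right module, the operation $*$ gives isomorphisms
\[
\overline{E_1}\ot\overline{E_2}\cong\overline{E_1\ot_{\Lambda[K]}E_2},\qquad \overline{E_1}\ot\overline M\cong\overline{E_1\ot_{\Lambda[K]}M}.
\]
Write $\Delta$ and $\rho$ for the transport of operators from the right-hand sides to the left-hand sides. Moving $[k]$ through $m_1m_2$ and $m_1w$ by Eq.~\eqref{eq:rule} gives
\begin{align}
\Delta(T(k))&=T_1(k)\,T_2(k^{x_1})\,\e^{\chi(k;x_1,x_2)},\qquad \Delta(\e^{z(x)})=\e^{z(x_1*x_2)},\label{eq:Delta}\\
\rho(T'(k))&=T_1(k)\,T_2'(k^{x_1})\,\e^{\psi(k\cdot x_1,k^{x_1})-\psi(k,x_1)}.\label{eq:rho}
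\end{align}
Here a subscript indicates the tensor factor. With the abbreviations $x'=k\cdot x$, $y'=k^x\cdot y$, $l=(k^x)^y$ and $\theta=\theta(x,y)$,
\begin{align*}
\chi(k;x,y)={}&\Omega(k,x,y)-\Omega(x',k^x,y)+\Omega(x',y',l)\\
&-\Omega(x'*y',\theta(x',y'),l)-\Omega(k,x*y,\theta)+\Omega(x'*y',k^{x*y},\theta).
\end{align*}

Let $\Phi$ be the operator on $\overline{E_1}\ot\overline{E_2}\ot\overline{E_3}$ which rewrites $m_1*(m_2*m_3)$ in the form $(m_1'*m_2')*m_3'$. Let $\Psi$ be the analogous operator with $\overline M$ in the last place. In $m_1(m_2m_3)$ the factors $[\theta]$ already stand on the right, whereas in $(m_1m_2)m_3$ the factor $[\theta(x_1,x_2)]$ must be moved through $m_3$. The same holds with $w$ in place of $m_3$. Hence, with $\theta=\theta(x_1,x_2)$,
\begin{equation}\label{eq:PhiPsi}
\Phi=T_3(\theta)\,\e^{\phi(x_1,x_2,x_3)},\qquad \Psi=T_3'(\theta)\,\e^{\psi(x_1*x_2,\theta)-\psi(x_1,x_2)}.
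\end{equation}
Here $\phi$ is a fixed signed sum of values of $\Omega$. We only need that it is natural in $C$.

The associativity isomorphisms of $\ot_{\Lambda[K]}$ are bimodule maps and satisfy the pentagon axiom. In the present notation this says that
\begin{gather}
\Phi\,(\id\ot\Delta)\Delta(\cdot)=(\Delta\ot\id)\Delta(\cdot)\,\Phi,\qquad
\Psi\,(\id\ot\rho)\rho(\cdot)=(\Delta\ot\id)\rho(\cdot)\,\Psi,\label{eq:quasi}\\
(\Delta\ot\id\ot\id)(\Psi)\,(\id\ot\id\ot\rho)(\Psi)=(\Phi\ot1)\,(\id\ot\Delta\ot\id)(\Psi)\,(1\ot\Psi).\label{eq:pent}
\end{gather}

A {\bf triangular word} over $C$ in $n$ factors is a product of symbols
\[
T_j\big(k(x_1,\dots,x_{j-1})\big),\quad k\in K(C\hot\cO^{\hot(j-1)}),\qquad\quad \e^{z(x_1,\dots,x_n)},\quad z\in\hbar\,C\hot\cO^{\hot n}.
\]
We also allow the variant in which the last factor uses $T'$ and $S$, and has no variable $x_n$. For every homomorphism of test algebras $C\to C'$, a triangular word acts on the spaces $\overline{E_1}\ot\cdots\ot\overline{E_n}$ formed over $C'$, with $\overline M$ in the last place in the variant. Applying $\Delta$ or $\rho$ to one factor means substituting Eq.~\eqref{eq:Delta} or~\eqref{eq:rho}, and the result is again triangular. So Eqs.~\eqref{eq:quasi} and~\eqref{eq:pent} are identities between the actions of triangular words.

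\begin{lem}\label{lem:words}
Two triangular words that have the same action in all these spaces can be transformed into each other by the following rules: Eqs.~\eqref{eq:R1} and~\eqref{eq:R2} in a single factor, the rule $\e^z\e^{z'}=\e^{z+z'}$, the centrality of $\e^z$ with respect to $T'$, and
\begin{equation}\label{eq:R3}
T_j\big(k(\dots,x_i,\dots)\big)\,T_i(l)=T_i(l)\,T_j\big(k(\dots,l\cdot x_i,\dots)\big)\qquad(i<j),
\end{equation}
where $T_j$ may be $T'_j$.
\end{lem}

\begin{proof}
The rules hold for the operators, and they bring any word to the form $T_1(k_1)\cdots T_n(k_n)\e^z$. It remains to recover the $k_j$ and $z$ from the action. Take $C'=C\hot\cO^{\hot n}$, and let $E_j$ be the free bimodule on one generator $m_j$ whose degree is the $j$th universal point. Then the $T(k)m_j$, $k\in K(C')$, form a $\Lambda$-basis of $\overline{E_j}$. Likewise, if $M$ is free on a generator $w$ of degree $1$, the $T'(k)w$, $k\in S(C')$, form a basis of $\overline M$. The word sends $\bigotimes m_j$ to $\e^z\bigotimes T(k_j)m_j$, which determines the $k_j$ and $z$.
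\end{proof}

\subsection{A quasi-bialgebra and a Weyl algebra}\label{ss:QW}
We now realize the relations in complete algebras, where $\e^z$ is the actual exponential.

\begin{lem}\label{lem:Q}
There are a complete algebra $Q$, a homomorphism $\cO\to Q$, a linear map $\fk\to Q$, and elements $T(k)\in1+\hbar\,C\hot Q$ for $k\in K(C)$, natural in $C$ and satisfying Eq.~\eqref{eq:R1}, with the following properties.
\begin{enumerate}
\item The map $\fg=\fk\oplus\fa\to Q$ induces an isomorphism $\widehat U(\fg)\cong Q/\hbar Q$. The part of $\log T(\exp\hbar u)$ that is linear in $u$ is $\hbar u$.
\item Let $U$ be a complete algebra with a homomorphism $\cO\to U$ and natural elements $\tilde T(k)\in1+\hbar\,C\hot U$ satisfying Eq.~\eqref{eq:R1}. Then there is a unique homomorphism $Q\to U$, compatible with $\cO$, that sends $T(k)$ to $\tilde T(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:words} and its proof, the words $T(k)\e^z$ form a group in which $k$ and $z$ are uniquely determined. In the coordinates $(\log k,z)$, its product is a formal group law on $\fl(C)=\fk(C)\oplus(C\hot\cO)$, evaluated on $\hbar\fl(C)$. No negative power of $\hbar$ occurs in this law, because $\sigma$ vanishes at $x=1$ and $\log x=\hbar\xi$.

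In characteristic zero, a formal group law on a module of any rank is identified with the Campbell--Hausdorff law of its Lie algebra by a unique series with identity linear term~\cite{La}. In our case the Lie algebra has the brackets
\[
[z,z']_\fl=0,\qquad[z,u]_\fl=\partial_uz,\qquad[u,v]_\fl=[u,v]+c(u,v).
\]
Here $\partial_u$ is the continuous derivation given by the action of $K$ on $X$, and $c$ is the antisymmetrization of the bilinear part of $\sigma$. The three terms of $\sigma$ give
\[
\sigma(\exp\hbar u,\exp\hbar v;x)\equiv\tfrac{\hbar^2}2H(u,v,\xi)\pmod{\hbar^3}.
\]
Together with Eq.~\eqref{eq:second}, this shows that
\begin{equation}\label{eq:modh}
[\alpha,u]_\fl\equiv[\alpha,u]_\fd,\qquad[u,v]_\fl\equiv[u,v]_\fd\pmod\hbar\qquad(\alpha\in\fa,\ u,v\in\fk).
\end{equation}

Let $Q^\circ$ be the quotient of the enveloping algebra of the Lie $\bfk$-algebra $\fk\oplus\cO$ obtained by imposing the unit and the product of $\cO$. Since the $\partial_u$ are derivations, the kernel of $\mathrm{Sym}(\cO)\to\cO$ is stable under the adjoint action. By the Poincar\'e--Birkhoff--Witt theorem, $Q^\circ$ is therefore a free right $\cO$-module on the ordered monomials in a homogeneous basis of $\fk$.

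Let $\cI_n\subset\cO$ be the closed ideal generated by $\hbar^n$ and $\fa_{\geq n}$. Modulo $\hbar^n$, the elements $\partial_u\alpha$ and $c(u,v)$ are series of monomials of bounded length. The degrees of these monomials differ by a bounded amount from $\deg u+\deg\alpha$ and $\deg u+\deg v$ respectively. A monomial of bounded length and large degree lies in $\cI_n$. So there are increasing integers $a_n\geq n$ such that
\[
\partial_u\cI_n\subset\cI_n,\qquad c(u,v)\in\cI_n\qquad(u,v\in\fk_{\geq a_n}).
\]
Thus $\cO/\cI_n$ is a module over the subalgebra generated by $\cO$ and $\fk_{\geq a_n}$, with $u$ acting as $-\partial_u$. The induced module is $Q^\circ/\cJ_n$, where $\cJ_n=Q^\circ\cI_n+Q^\circ\fk_{\geq a_n}$. It is free over $\bfk[\hbar]/(\hbar^n)$ on the ordered monomials in $\fk_{<a_n}$ and $\fa_{<n}$.

The same degree estimate shows that the bracket with a fixed element is continuous on $\fk\oplus\cO$, for the topology given by the subspaces $\fk_{\geq a_n}\oplus\cI_n$. Hence right multiplications in $Q^\circ$ are continuous, and $Q=\varprojlim Q^\circ/\cJ_n$ is a complete algebra. Eq.~\eqref{eq:modh} and the bases just found give $Q/\hbar Q\cong\widehat U(\fg)$.

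For $\sum c_iu_i\in\fk(C)$, the series $\sum c_i\ot u_i$ converges in $C\hot Q$: the first factor tends to zero in negative degrees, and the second in positive degrees. By continuity in each variable we obtain a Lie homomorphism $\fl(C)\to C\hot Q$. Its exponential defines $T(k)$, and (a) follows.

In (b), we are given a natural homomorphism from the group $\exp(\hbar\fl(C))$ to $1+\hbar\,C\hot U$. Let $\ell(y)$ be the logarithm of the image of $\exp y$. Then $\ell(\lambda y)=\lambda\ell(y)$ for integers $\lambda$. Modulo any open ideal both sides are polynomial in $\lambda$, by naturality. So the equality holds for an indeterminate $\lambda$, and hence for all $\lambda\in C$. Expanding the homomorphism property for $\exp\lambda y$ and $\exp\lambda y'$ to second order in $\lambda$ shows that $\ell$ is additive and preserves brackets.

Thus $\cO\to U$ and $u\mapsto\hbar^{-1}\ell(\hbar u)$ define a homomorphism $Q^\circ\to U$. At the universal point $\hbar\sum c_iu_i$ of $\hbar\fk$, the value of $\ell$ is the convergent series $\sum c_i\ot\ell(\hbar u_i)$. So $\ell(\hbar u_i)\to0$ as $\deg u_i\to+\infty$, and the homomorphism is continuous. It extends to $Q$ and sends $T$ to $\tilde T$. It is unique because $\cO$ and $\fk$ generate a dense subalgebra.
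\end{proof}

Let $\nu$ be a square root of $\hbar$. Let $W$ be the $\bfk[[\nu]]$-algebra generated by elements $\bar u$, linear in $u\in\fs$, with the relations
\begin{equation}\label{eq:W}
\bar u\bar v-\bar v\bar u=\nu\,\overline{[u,v]}-\omega(u,v),
\end{equation}
completed with respect to the left ideals generated by $\hbar^n$ and $\bar\fs_{\geq n}$. Since $\omega|_\fs$ is a homogeneous cocycle, the Poincar\'e--Birkhoff--Witt theorem shows that $W$ is a complete algebra, isomorphic as a module to $W_0[[\nu]]$. Here $W_0=W/\nu W$ is a completed Weyl algebra. Let $\iota$ be the involution of $W$ with $\nu\mapsto-\nu$ and $\bar u\mapsto-\bar u$.

In the coordinates $(\nu^{-1}\log k,z)$, Eq.~\eqref{eq:R2} defines a formal group law with coefficients in $\bfk[[\nu]]$, whose Lie algebra is given by Eq.~\eqref{eq:W}. The cochain $\psi$ vanishes on one-parameter subgroups. So the argument for Lemma~\ref{lem:Q} shows that the $\iota$-invariant elements
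\[
T'(\exp\hbar u)=\exp(\nu\bar u)\in C\hot W
\]
satisfy Eq.~\eqref{eq:R2}. It also shows that any natural solution of Eq.~\eqref{eq:R2} in $1+\nu\,C\hot U\hot W$ comes from a unique $\bfk[[\nu]]$-linear homomorphism $W\to U\hot W$.

\begin{pro}\label{pro:quasi}
Eqs.~\eqref{eq:Delta}--\eqref{eq:PhiPsi} define homomorphisms $\Delta:Q\to Q\hot Q$ and $\rho:W\to Q\hot W$, and invertible elements $\Phi\in Q^{\hot3}$ and $\Psi\in Q^{\hot2}\hot W$, which satisfy Eqs.~\eqref{eq:quasi} and~\eqref{eq:pent}. Moreover:
\begin{enumerate}
\item The assignment $T(k)\mapsto1$, $x\mapsto1$ defines a counit $\varepsilon$ for $\Delta$. We have $(\varepsilon\ot\id)\rho=\id$, and $\varepsilon$ applied to either $Q$-factor of $\Psi$ gives $1$.
\item The map $\rho$ commutes with $\iota$, and $\Psi$ is $\iota$-invariant.
\item For $a\in\fg$ and $u\in\fs$,
\begin{gather*}
\Delta(a)\equiv a\ot1+1\ot a+\hbar\,\delta_1(a)\pmod{\hbar^2},\\
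\rho(\bar u)\equiv1\ot\bar u+\nu\,u\ot1\pmod{\nu^2},\qquad\Psi\equiv1\pmod{\nu^3}.
\end{gather*}
\end{enumerate}
\end{pro}

\begin{proof}
Every triangular word has a value in $C\hot Q^{\hot n}$, or in $C\hot Q^{\hot(n-1)}\hot W$. Namely, we evaluate $T_j$ or $T_j'$ using the test algebra $C\hot\cO^{\hot(j-1)}$, mapped into $C$ and the first $j-1$ factors.

These values obey the rules of Lemma~\ref{lem:words}. Only Eq.~\eqref{eq:R3} needs comment. Conjugation by $T_i(l)$ is a continuous automorphism which fixes the $j$th factor. By Eq.~\eqref{eq:R1}, it acts on the image of $C\hot\cO^{\hot(j-1)}$ by the substitution $x_i\mapsto l\cdot x_i$. So Eq.~\eqref{eq:R3} follows from the naturality of $T$ and $T'$.

Consequently, every identity between triangular words that holds on bimodules holds for their values. In particular the right-hand sides of Eqs.~\eqref{eq:Delta} and~\eqref{eq:rho} satisfy Eqs.~\eqref{eq:R1} and~\eqref{eq:R2}, and the universal properties give $\Delta$ and $\rho$. By naturality, applying these homomorphisms to one factor of the value of a word amounts to the same substitution as in Section~\ref{ss:bimod}. This proves Eq.~\eqref{eq:pent}. It also proves Eq.~\eqref{eq:quasi} on $T(k)$, $\e^z$ and $T'(k)$, and hence everywhere by uniqueness.

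Part (a) holds because $\Omega$ and $\psi$ are normalized and $\theta(1,x)=\theta(x,1)=1$. Part (b) follows from the $\iota$-invariance of $T'$.

For (c), take the terms linear in $u$ in the logarithms of Eqs.~\eqref{eq:Delta} and~\eqref{eq:rho}, and use Eq.~\eqref{eq:second}. The first three terms of $\chi(\exp\hbar u;\exp\hbar\xi,\exp\hbar\xi')$ add up to $\frac{\hbar^2}2H(u,\xi,\xi')$ modulo $\hbar^3$. The other three are divisible by $\hbar^3$, since $\log\theta$ is divisible by $\hbar^2$. This gives $\Delta(u)$, and the expansion of $x*y$ gives $\Delta(\alpha)$. Each value of $\psi$ in Eqs.~\eqref{eq:rho} and~\eqref{eq:PhiPsi} has an argument in $X$. Since $\omega(\fx,\fp)=0$, these values are divisible by $\hbar^2$. The last two congruences follow.
\end{proof}

\subsection{The twist}\label{ss:twist}
The nondegeneracy of $\omega$ on $\fs$ enters through the next lemma.

\begin{lem}\label{lem:rigid}
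\leavevmode
\begin{enumerate}
\item For a complete algebra $U$, the centralizer of $1\ot W$ in $U\hot W$ is $U\oplus\nu U$.
\item There is an $\iota$-invariant $G\in Q\hot W$ with $G\equiv1+\nu\sum v_i\ot\bar v^i\pmod{\nu^2}$, such that $\rho(w)=G(1\ot w)G^{-1}$ for all $w\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the $\bar v_i$ by increasing degree. Ordered monomials identify the reduction of $U\hot W$ modulo $\nu$ with
\[
\varprojlim\ U/(\cJ_n+\hbar U)\ot\bfk[\bar v_i\mid\deg v_i<n].
\]
Under this identification $[\bar v^i,\cdot]$ becomes $\partial/\partial\bar v_i$. An element killed by all these derivatives is constant. This is (a) modulo $\nu$, and (a) follows by induction on the power of $\nu$.

For (b), let $\rho'$ be a $\bfk[[\nu]]$-linear homomorphism $W\to Q\hot W$ that commutes with $\iota$ and satisfies
\[
\rho'(\bar u)\equiv\bar u+\nu^p\gamma(u)\pmod{\nu^{p+1}}
\]
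for some $p\geq1$, where $\gamma(u)$ is taken modulo $\nu$. Eq.~\eqref{eq:W} gives $[\bar u,\gamma(v)]=[\bar v,\gamma(u)]$. So the one-form $\sum\gamma(v^i)\,d\bar v_i$ is closed. If $\deg v_i\to-\infty$, then $\deg v^i\to+\infty$, and $\gamma(v^i)\to0$ by the continuity of $\rho'$. Hence at each level of the inverse limit the one-form is polynomial and has finitely many terms. It has a unique primitive without constant term, and these primitives are compatible. We obtain
\begin{equation}\label{eq:prim}
f=-\sum_{d\geq0}\frac1{d+1}\sum_i\bar v_i\,\gamma_d(v^i),\qquad[f,\bar u]=\gamma(u),
\end{equation}
where $\gamma_d$ is the part of $\gamma$ of polynomial degree $d$ and the product is the commutative one.

Lift $f$ to $Q\hot W$. Since $\rho'$ commutes with $\iota$, we may replace $\nu^pf$ by its average under $\iota$. Then $\e^{-\nu^pf}\rho'(\cdot)\,\e^{\nu^pf}$ satisfies the same assumptions with $p+1$ in place of $p$. We start with $\rho'=\rho$ and $p=1$, where Proposition~\ref{pro:quasi}(c) allows $f=\sum v_i\ot\bar v^i$. The product of the successive exponentials converges to the required $G$.
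\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
In $Q^{\hot n}\hot W$, write $G_i$ for $G$ with its first leg in the $i$th factor. Write $G_{12}$, $G_{23}$, $G_{(12)3}$ and $G_{1(23)}$ for the elements obtained by applying $\Delta$, or its two iterates, to the first leg.

By Lemma~\ref{lem:rigid}(b), the maps $(\id\ot\rho)\rho$ and $(\Delta\ot\id)\rho$ are the conjugations by $G_2G_1$ and $G_{12}$. By Eq.~\eqref{eq:quasi}, the element
\begin{equation}\label{eq:J}
J=G_{12}^{-1}\,\Psi\,G_2G_1
\end{equation}
commutes with $W$. It is also $\iota$-invariant. So Lemma~\ref{lem:rigid}(a) gives $J\in1+\hbar\,Q\hot Q$.

Substitute $\Psi=G_{12}JG_1^{-1}G_2^{-1}$ into Eq.~\eqref{eq:pent}. Since $\id\ot\id\ot\rho$ is conjugation by $G_3$, the left-hand side becomes
\[
G_{(12)3}\,(\Delta\ot\id)(J)\,(J\ot1)\,G_1^{-1}G_2^{-1}G_3^{-1}.
\]
Since $\Phi G_{1(23)}=G_{(12)3}\Phi$ and $G_1$ commutes with $1\ot J$, the right-hand side becomes
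\[
G_{(12)3}\,\Phi\,(\id\ot\Delta)(J)\,(1\ot J)\,G_1^{-1}G_2^{-1}G_3^{-1}.
\]
Therefore
\begin{equation}\label{eq:twist}
(\Delta\ot\id)(J)\,(J\ot1)=\Phi\,(\id\ot\Delta)(J)\,(1\ot J).
\end{equation}
By Eqs.~\eqref{eq:quasi} and~\eqref{eq:twist}, the homomorphism
\[
\Delta_\hbar=J^{-1}\Delta(\cdot)\,J
\]
is coassociative on $U_\hbar=Q$. By Proposition~\ref{pro:quasi}(a), the element $(\varepsilon\ot\id)(G)$ is central in $W$, hence a scalar. Both $(\varepsilon\ot\id)(J)$ and $(\id\ot\varepsilon)(J)$ equal this scalar. So $\varepsilon$ is a counit for $\Delta_\hbar$.

It remains to find the classical limit. Write $\log G\equiv\nu f+\nu^2f'\pmod{\nu^3}$ with $f=\sum v_i\ot\bar v^i$. By Proposition~\ref{pro:quasi}(c),
\[
\log J\equiv\hbar\big(\tfrac12[f_2,f_1]+f_1'+f_2'-f_{12}'\big)\pmod{\nu^3}.
\]
Modulo $\nu$, the sum of the last three terms is symmetric in the two $Q$-factors, and
\[
[f_2,f_1]\equiv\sum\omega(v^i,v^j)\,v_i\ot v_j=r.
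\]
Thus $J-J_{21}\equiv\hbar r\pmod{\hbar^2}$. For $a\in\fg$ we conclude that
\[
\Delta_\hbar(a)-\Delta_\hbar^{\op}(a)\equiv\hbar\big(\delta_1(a)-\delta_1^{\op}(a)+[a\ot1+1\ot a,r]_\fd\big)\pmod{\hbar^2}.
\]
This is $\hbar\,\delta(a)$ by Lemma~\ref{lem:normal}(c).
\end{proof}

\section{Quantized affinizations and vertex bialgebras}\label{sec:app}

We first apply Theorem~\ref{thm:quant} to affinizations and to the Yang--Baxter equation. Then we prove that the quantization of $A[t,t^{-1}]$ is local.

\subsection{Affinizations and the Yang--Baxter equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:ideal} and Example~\ref{ex:manin}, the Lie algebra $D\ot B$ has a Lagrangian ideal. Apply Theorem~\ref{thm:quant}.
\end{proof}

The Manin triples behind the constructions of \cite{LZB,HL} are also tensor products. One factor is always a perm algebra or a left Leibniz algebra $Y$ with a nondegenerate skewsymmetric form satisfying
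\[
(ab,c)=(a,bc\mp cb),
\]
with the upper sign in the perm case. The other factor is a pre-Lie algebra or a Zinbiel algebra, respectively.

\begin{cor}
Let $(\fd,\fg,\fh)$ be a graded Manin triple in which $\fd$ is such a tensor product, with $Y$ graded and its form homogeneous. Then $\fg$ has a quantization.
\end{cor}

\begin{proof}
Let $Y_0$ be the span of the elements $bc\mp cb$. By invariance $Y_0^\perp=\{a\mid aY=0\}$, and the defining identity of $Y$ gives $Y_0\subset Y_0^\perp$. Choose a graded Lagrangian subspace $I$ between the two. Then $IY=0$, and $ba=ba\mp ab\in Y_0$ for $a\in I$ and $b\in Y$. So $I$ is an ideal, and its tensor product with the other factor is a Lagrangian ideal of $\fd$.
\end{proof}

\begin{cor}
Let $r$ be a homogeneous skewsymmetric completed solution of the classical Yang--Baxter equation in a graded Lie algebra $\fg$. Then there is $\mathcal R\equiv1+\hbar r\pmod{\hbar^2}$ in $\widehat U(\fg)^{\hot2}[[\hbar]]$ such that
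\[
\mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12},\qquad\mathcal R_{21}\mathcal R=1.
\]
This applies to the affinization \cite[Proposition~4.2]{HBG} of every skewsymmetric solution of the NYBE.
\end{cor}

\begin{proof}
Take $\fd=\fg\ltimes\fg^*$, with the grading of $\fg^*$ shifted so that $r^\sharp:\fg^*\to\fg$ has degree zero. Let $I=\fg^*$ and let $\fh$ be the graph of $r^\sharp$, which is a subalgebra by the Yang--Baxter equation. Then $\fx=0$ and $H=0$. So $Q=\widehat U(\fg)[[\hbar]]$ with its usual coproduct, and $\Phi=1$. By Eq.~\eqref{eq:twist}, $J$ is a Drinfeld twist, and $\mathcal R=J_{21}^{-1}J$ has the stated properties.
\end{proof}

\subsection{Vertex bialgebras from Novikov bialgebras}
Let $\bfk$ be algebraically closed and $\fg=A[t,t^{-1}]$. Let $V(A)=U(\fg)/U(\fg)A[t]$ be the vacuum vertex algebra. We make all choices in Section~\ref{ss:normal} inside $D$ and tensor them with $\bfk[t,t^{-1}]$. The map $\fg\to U_\hbar$ of Lemma~\ref{lem:Q} gives the fields
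\[
a(z)=\sum_{n\in\ZZ}(at^n)z^{-n-1}\qquad(a\in A).
\]
An {\bf $\hbar$-adic vertex algebra} is a topologically free $\bfk[[\hbar]]$-module whose reductions modulo all $\hbar^n$ are compatible vertex algebras. It is an {\bf $\hbar$-adic vertex bialgebra} if it has a coassociative coproduct and a counit which are homomorphisms of $\hbar$-adic vertex algebras. The following is the precise form of Theorem~\ref{thm:main}(b).

\begin{thm}\label{thm:vertex}
The fields $a(z)$ are mutually local modulo each power of $\hbar$, and they generate an $\hbar$-adic vertex algebra $V_\hbar$ with $V_\hbar/\hbar V_\hbar=V(A)$. For a suitable choice of $G$ in Lemma~\ref{lem:rigid}, the maps $\Delta_\hbar$ and $\varepsilon$ make $V_\hbar$ an $\hbar$-adic vertex bialgebra. Modulo $\hbar^2$,
\[
(\Delta_\hbar-\Delta_\hbar^{\op})\,a(z)\equiv\hbar\sum\big(\partial a_{(1)}(z)\ot a_{(2)}(z)-a_{(2)}(z)\ot\partial a_{(1)}(z)\big).
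\]
\end{thm}

\begin{proof}
A point of $\fn(C)$ is a series in $t^{\pm1}$. On such series the bracket is a bidifferential operator with constant coefficients, the projections are constant, and $H$ and $\omega$ are residues of differential polynomials. So, modulo $\hbar^n$, the logarithms of $k\cdot x$, $k^x$, $x*y$ and $\theta(x,y)$ are differential polynomials in the logarithms of the arguments, and $\Omega$ and $\psi$ are residues of such polynomials. The components of the universal point $\xi(z)$ are the fields $\alpha(z)$, $\alpha\in A\cap I$, where $I\subset D$ is the Lagrangian ideal.

Let $U$ be $Q^{\hot p}$ or $Q^{\hot p}\hot W$. By the brackets of $\fl$ and Eq.~\eqref{eq:W}, the generating fields of $U$ are mutually local modulo $\hbar^n$. They act on the direct sum of the discrete quotients of $U/\hbar^nU$, which is a faithful module. So they generate a vertex algebra \cite[Section~3.2]{Kac}. Let $V(U)$ be the inverse limit of these algebras over $n$.

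Modulo $\hbar$, or modulo $\nu$ when $W$ is present, the generators satisfy the linear operator products of $p$ copies of $\fg$ and of the Weyl algebra. By Nakayama's lemma, the ordered normally ordered monomials in the generators and their derivatives span $V(U)$ topologically. Their reductions are linearly independent, as one sees on the vacuum module. So they form a topological basis. This proves the first assertion with $V_\hbar=V(Q)$, and shows that $V(Q\hot Q)=V_\hbar\hot V_\hbar$.

Call an element of $U$ {\bf local} if it is the residue of a field in $V(U)$. Since $[\Res v,w(z)]=(v_{(0)}w)(z)$, the local elements form a Lie algebra which acts on $V(U)$. The terms linear in $u$ in Eqs.~\eqref{eq:Delta} and~\eqref{eq:rho}, after integration by parts, together with the formula for $x*y$, show that $\Delta$ and $\rho$ take generating fields to fields of the corresponding vertex algebras. Continuous homomorphisms preserve the $n$th products of fields. Hence $\Delta$ and $\rho$ induce homomorphisms of these vertex algebras and preserve local elements. By Eq.~\eqref{eq:PhiPsi}, $\log\Psi$ is local.

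Next we choose $G$ with $\log G$ local. Suppose that all earlier steps in the proof of Lemma~\ref{lem:rigid}(b) used local elements. Then $\rho'$ preserves the vertex algebras, so the values of $\gamma$ are the modes of fields in $V(Q\hot W)$ modulo $\nu$. Take $v_i=s_\mu t^n$ and $v^i=s^\mu t^{-n-1}$, where $\{s_\mu\}$ and $\{s^\mu\}$ are dual bases of the finite-dimensional factor of $\fs$. In $W_0$, the normally ordered product with a generating field corresponds to the commutative product used in Eq.~\eqref{eq:prim}. Thus
\[
f=-\sum_d\frac1{d+1}\sum_\mu\Res_z{:}\,\bar s_\mu(z)\,\gamma_d(s^\mu)(z)\,{:}\,,
\]
and this finite sum has a local lift. Averaging under $\iota$ keeps it local.

By Eq.~\eqref{eq:J} and the Campbell--Hausdorff formula, $\log J$ is now local in $Q^{\hot2}\hot W$. Let $\fs_+$ and $\fs_-$ be the parts of $\fs$ with nonnegative and negative powers of $t$. Both are subalgebras on which $\omega$ vanishes. So there is a continuous $\bfk[[\hbar]]$-linear functional on $W$ which sends $1$ to $1$ and kills $\nu$, $\bar\fs_-W$ and $W\bar\fs_+$. Applied to the last factor, it fixes $\log J$ and kills each normally ordered monomial containing a field of $W$. Hence $\log J$ is the residue of a field in $\hbar\,V_\hbar\hot V_\hbar$.

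It follows that $\Delta_\hbar=\e^{-\mathrm{ad}\log J}\Delta$ maps $V_\hbar$ to $V_\hbar\hot V_\hbar$. The counit kills the generating fields. The remaining axioms and the last formula are those of $U_\hbar$, written in terms of fields.
\end{proof}

We close with the divergent example from the introduction, for which a quantization can be written in closed form.

\begin{ex}
In \cite[Example~4.12]{HBG}, put $e(z)=\sum e_iz^{-i-1}$, $f(z)=\sum f^jz^j$ and $e[p]=\Res_zp(z)e(z)$. Let subscripts on fields denote tensor factors. The Lie bialgebra is then given by
\begin{gather*}
[e[p],e[q]]=e[p'q-pq'],\qquad[e[p],f(z)]=p(z)f'(z),\qquad[f(z),f(w)]=0,\\
\delta(f)=f_1f_2'-f_1'f_2,\qquad\delta(e)=(f_1e_2-e_1f_2)'.
\end{gather*}
Consider the formal diffeomorphism $\varphi(z)=z+\hbar f(z)$. On $\widehat U(\fg)[[\hbar]]$ define
\[
\Delta_\hbar f(z)=f_1(z)+f_2(\varphi_1(z)),\qquad\Delta_\hbar e(z)=e_1(z)+\varphi_1'(z)\,e_2(\varphi_1(z)),
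\]
with the right-hand sides expanded in powers of $\hbar$. Equivalently,
\[
\Delta_\hbar\varphi=\varphi_2\circ\varphi_1,\qquad\Delta_\hbar e[p]=e_1[p]+e_2[p\circ\varphi_1^{-1}],
\]
where $\circ$ now denotes composition. Using $[e[p],\varphi]=p(\varphi'-1)$ and the chain rule, one checks that $\Delta_\hbar$ preserves the brackets. It is coassociative because composition is associative. Its terms of order $\hbar$ are $f_1f_2'$ and $(f_1e_2)'$, so its classical limit is $\delta$.
\end{ex}

\end{document}
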